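\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage{hyperref}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Or}{\mathrm{O}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
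\newcommand{\cR}{\mathcal{R}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\e}{\varepsilon}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\Beta}{\mathrm{Beta}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\im}{Im}

\numberwithin{equation}{section}

\title{Monotonicity of Real Spectra for Products of Random Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study how the number of real eigenvalues of a real random matrix changes when it is multiplied by an independent factor. For arbitrary isotropic (orthogonally bi-invariant) matrices, we show that multiplication strictly increases the probability that all eigenvalues are real, unless the new factor is a multiple of an orthogonal matrix. For real Ginibre matrices, this proves the monotonicity in the number of factors predicted by Lakshminarayan in 2013. If the new factor is a Ginibre or induced Ginibre matrix, a truncated orthogonal matrix of even corank, or an inverse of one of these, we show that the number of real eigenvalues increases in the stochastic order. The results hold in every dimension and require no density or moment assumptions.
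\end{abstract}

\maketitle

\section{Introduction}

Fix $N\ge 2$. For a real $N\times N$ matrix $X$, let $\fn(X)$ be the number of its real eigenvalues, counted with multiplicity. We call a random element $A$ of $\GL_N(\R)$ \emph{isotropic} if $UAV$ has the same law as $A$ for all $U,V\in \Or(N)$. The basic example is the \emph{real Ginibre matrix}, whose entries are independent standard Gaussians. Given independent copies $X_1,X_2,\ldots$ of an isotropic matrix, set
\begin{equation}\label{eq:pT}
p_N(T):=\P\bigl(\fn(X_1\cdots X_T)=N\bigr).
\end{equation}

For Ginibre factors, Edelman \cite{Ed} showed that $p_N(1)=2^{-N(N-1)/4}$. In connection with a problem on entanglement, Lakshminarayan \cite{La} computed $p_2(2)=\pi/4$, which exceeds $p_2(1)=1/\sqrt2$. On the basis of simulations he predicted that, in every dimension, $p_N(T)$ increases monotonically in $T$ and tends to $1$; see also \cite[Chapter 6]{TR}. The limit was established by Forrester \cite{Fo}. To our knowledge the monotonicity has remained open. Our first result proves it for all isotropic matrices.

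\begin{theorem}[Real Spectrum]\label{thm:real}
If $A$ and $B$ are independent and isotropic, then
\[ \P\bigl(\fn(AB)=N\bigr)\ \ge\ \P\bigl(\fn(A)=N\bigr). \]
Equality holds if and only if $B$ is almost surely a scalar multiple of an orthogonal matrix.
\end{theorem}

Our second result concerns the whole distribution of $\fn$. For the classical choices of $B$, and still for arbitrary isotropic $A$, we show that every tail probability of $\fn$ increases. In Section \ref{sec:intro:real} we give background and consequences of Theorem \ref{thm:real}. The results on stochastic ordering are stated in Section \ref{sec:intro:order}, and Section \ref{sec:intro:method} outlines the proofs.

\subsection{Probability of a Real Spectrum}\label{sec:intro:real}

For Ginibre factors, Forrester \cite{Fo} expressed $p_N(T)$ as a determinant of Meijer $G$-functions, and Forrester-Kumar \cite{FK} did the same for truncated orthogonal factors. These formulas give exact values in special cases and asymptotics, but they do not readily compare $T$ with $T+1$. N.~K.~Reddy \cite{NR} proved that $p_N(T)\to1$ for nondegenerate isotropic factors with finite logarithmic moments. Hameed-Jain-Lakshminarayan \cite{HJL} simulated products with non-Gaussian independent entries and saw monotonicity for most, though not all, of the laws they tested. Some invariance assumption is certainly needed: the powers of the planar rotation by $\pi/2$ alternate between real and nonreal spectrum.

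A product of independent isotropic matrices is isotropic, so Theorem \ref{thm:real} has the following consequence.

\begin{corollary}\label{cor:mono}
If $X_1$ is isotropic and is not almost surely a multiple of an orthogonal matrix, then
\[ p_N(1)<p_N(2)<p_N(3)<\cdots. \]
In particular, this holds for real Ginibre matrices of every size $N\ge2$.
\end{corollary}

We may also take $A=G$ to be Ginibre and $B=UMV$, where $M$ is fixed and $U,V$ are independent Haar orthogonal matrices. Then $AB$ is conjugate to $(VGU)M$, which has the law of $GM$. Thus, among Gaussian matrices with independent, identically distributed centered rows, those with scalar covariance are the least likely to have a real spectrum.

\begin{corollary}
For every $M\in\GL_N(\R)$, we have $\P(\fn(GM)=N)\ge 2^{-N(N-1)/4}$. Equality holds if and only if $M$ is a multiple of an orthogonal matrix.
\end{corollary}

\subsection{Stochastic Ordering}\label{sec:intro:order}

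For $\alpha>-1$, let $G_\alpha$ be the \emph{induced Ginibre matrix}, which has density proportional to
\[ |\det X|^\alpha\exp\bigl(-\tfrac12\tr X^{\mathsf T}X\bigr). \]
Thus $G_0$ is the Ginibre matrix. For an integer $\ell\ge1$, let $H_\ell$ be the upper left $N\times N$ corner of a Haar distributed element of $\Or(N+\ell)$. We call $H_\ell$ the \emph{truncated orthogonal matrix of corank $\ell$}. All of these matrices are isotropic.

Determinant formulas for the law of $\fn$ were found by Forrester-Ipsen \cite{FI} for Ginibre products and by Forrester-Ipsen-Kumar \cite{FIK} for truncated orthogonal products. For a fixed number $T$ of Ginibre factors, Simm \cite{Si} showed that $\E\,\fn\sim\sqrt{2NT/\pi}$ as $N\to\infty$, extending the case $T=1$ due to Edelman-Kostlan-Shub \cite{EKS}. Fluctuations, truncated orthogonal factors, and the regime where $T$ is proportional to $N$ are treated in \cite{FS}, \cite{LMS} and \cite{AB} respectively. These results indicate that for large $N$, more factors produce more real eigenvalues. We prove an exact form of this statement for all $N$.

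For random matrices $X$ and $Y$, write $\fn(X)\prec\fn(Y)$ if
\[ \P(\fn(X)\ge k)<\P(\fn(Y)\ge k)\qquad\text{for all } 2\le k\le N \text{ with } k\equiv N \bmod 2. \]
Since $\fn\equiv N \bmod 2$, this is stochastic domination with strict inequality at every nontrivial threshold.

\begin{theorem}[Stochastic Ordering]\label{thm:order}
Let $B$ be $G_\alpha$ with $\alpha>-1$, or $H_\ell$ with $\ell$ even, or the inverse of one of these. If $A$ is isotropic and independent of $B$, then
\[ \fn(A)\prec\fn(AB). \]
\end{theorem}

For example, along a product of Ginibre matrices, the expectation of every increasing function of $\fn$ increases with the number of factors. For even $N$, the probability of having no real eigenvalue strictly decreases. The same proof compares different ensembles with one another.

\begin{theorem}[Comparison of Ensembles]\label{thm:compare}
Let $A$ be isotropic and independent of the other factor in each product below. For all $\alpha>-1$ and all integers $\ell\ge1$,
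\[ \fn(AG_{\alpha+2})\prec\fn(AG_\alpha),\qquad\quad \fn(AH_\ell)\prec\fn(AH_{\ell+2})\prec\fn(AG_0). \]
\end{theorem}

Taking $A$ to be Haar orthogonal, we see that a truncated orthogonal matrix has stochastically fewer real eigenvalues than a Ginibre matrix of the same size.

\begin{remark}
For $N\le3$, Theorem \ref{thm:real} already gives stochastic domination for every isotropic $B$. For $N\ge4$, we do not know whether the domination in Theorem \ref{thm:order} holds for every isotropic $B$, or even for $H_\ell$ with $\ell$ odd. For such factors we obtain only the threshold $k=N$.
\end{remark}

\subsection{Method}\label{sec:intro:method}

We encode an isotropic matrix $A$ by a reweighted law $\nu_A$ of the diagonal in its QR decomposition. This is the Abel transform of Harish-Chandra, see \cite[Chapter IV]{He}. It is permutation invariant and turns matrix products into convolutions. The multiplicativity underlies Newman's computation of Lyapunov exponents \cite{Ne}, and Kieburg-K\"osters \cite{KK} used the transform to describe the eigenvalues of \emph{complex} isotropic matrices.

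In the real case we write $\P(\fn(A)=k)=\int\Phi_k\,d\nu_A$ for explicit functions $\Phi_k$ which do not depend on $A$. The derivation rests on the real Schur decomposition, as in Lehmann-Sommers \cite{LS} and Edelman \cite{Ed}. The function $\Phi_N$ is a sum of absolute values of Vandermonde determinants, and each of these determinants is unchanged by convolution with $\nu_B$. Theorem \ref{thm:real} then follows from the triangle inequality.

For the other thresholds, we express the generating function of the $\Phi_k$ as a sum over matchings in an exterior algebra. This is a version of the Pfaffian identities of de Bruijn \cite{dB} and Sinclair \cite{Sin}. Each edge of a matching stands for either two real eigenvalues or a conjugate pair. We decompose $\nu_B$ into elementary steps, and show that a step moves an explicit $2$-form from the weight of a conjugate pair to the weight of a real pair. An interlacing argument shows that all resulting terms are nonnegative, so they give a monotone coupling. This last argument is a determinantal form of Laguerre's observation that $p\mapsto\lambda p+xp'$ does not decrease the number of real zeros when $\lambda>0$; see \cite{CC}.

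The article is arranged as follows. Section \ref{sec:prelim} contains the properties of $\nu_A$ that we need, and Section \ref{sec:obs} gives the formula for the law of $\fn$. We prove Theorem \ref{thm:real} in Section \ref{sec:real}, and Theorems \ref{thm:order} and \ref{thm:compare} in Section \ref{sec:order}. Two changes of variables are carried out in Appendix \ref{sec:app}.

\section{Preliminaries on Isotropic Matrices}\label{sec:prelim}

Let $\R_+:=(0,\infty)$. Vectors are multiplied coordinatewise. We set
\[ \delta:=(N-1,N-2,\ldots,0),\qquad \br^\delta:=\prod_{i=1}^Nr_i^{N-i},\qquad \Delta(\bx):=\prod_{i<j}(x_j-x_i). \]
Let $v_N$ be the volume of $\Or(N)$ with respect to $(dQ):=\prod_{i>j}(Q^{\mathsf T}dQ)_{ij}$. In particular, $v_1=2$ and $v_2=4\pi$.

\subsection{Reduction to Regular Densities}

We call a function $F$ on $\GL_N(\R)$ \emph{regular} if it is nonnegative, continuous and compactly supported, and $F(UXV)=F(X)$ for all $U,V\in\Or(N)$. Every isotropic law is a mixture of the laws of the matrices $UgV$, where $g\in\GL_N(\R)$ is fixed and $U,V$ are independent and Haar distributed. The following lemma lets us pass from regular densities to such matrices.

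\begin{lemma}\label{lem:approx}
Let $A=UgV$ be as above. There are isotropic matrices $A_n$ with regular densities, taking values in a common compact subset of $\GL_N(\R)$, such that $A_n\to A$ almost surely. Moreover, $A$ almost surely has simple spectrum.
\end{lemma}

\begin{proof}
Take $A_n=Ug_nV$, where $g_n$ is independent of $(U,V)$ and has a continuous density supported in a ball around $g$ whose radius tends to $0$.

By the singular value decomposition, it suffices to prove the second claim for $U\diag(d_1,\ldots,d_N)$ with $d_i>0$. The discriminant of its characteristic polynomial is real analytic in $U$. We therefore need only one $U$ in each component of $\Or(N)$ for which the spectrum is simple. We take $U$ block diagonal. If $N$ is odd, the last block is $\pm1$. If $N$ is even and $\det U=-1$, the last block is $\diag(1,-1)$. All other blocks are planar rotations. A rotation by $\tau$ contributes two eigenvalues with product $d_id_{i+1}$ and sum $(d_i+d_{i+1})\cos\tau$. For all but finitely many $\tau\in[0,2\pi)$, these are distinct and avoid any given finite set. So the angles can be chosen one after another.
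\end{proof}

Given a regular $F$ and a composition $N=n_1+\cdots+n_p$, define
\begin{equation}\label{eq:flat}
F^\flat(Z_1,\ldots,Z_p):=\int F(Y)\prod_{i<j}dY_{ij},
\end{equation}
where $Y$ is block upper triangular with diagonal blocks $Z_i\in\GL_{n_i}(\R)$ and off-diagonal blocks $Y_{ij}$. Multiplying $Y$ on either side by a block diagonal orthogonal matrix preserves $F$ and the measure $\prod dY_{ij}$. Hence $F^\flat$ is a regular function of each $Z_i$. When all $n_i=1$, we write $\cA F$ for $F^\flat$.

\subsection{The Abel Transform}

For $X\in\GL_N(\R)$, write $X=QR$ with $Q\in\Or(N)$ and $R$ upper triangular with positive diagonal. Let $\br(X)\in\R_+^N$ be the diagonal of $R$.

\begin{definition}
For an isotropic matrix $A$, define the measure
\[ \nu_A(d\br):=\br^{-\delta}\,\P(\br(A)\in d\br) \]
on $\R_+^N$. A Borel measure $\nu$ on $\R_+^N$ is \emph{admissible} if it is invariant under permutations of the coordinates and $\int\br^\delta\,d\nu=1$. We write $\nu*\nu'$ for the image of $\nu\otimes\nu'$ under $(\br,\bs)\mapsto\br\bs$.
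\end{definition}

If $\nu$ and $\nu'$ are admissible, then so is $\nu*\nu'$. Moreover, $\br^\delta(\nu*\nu')$ is the law of the product of independent vectors with laws $\br^\delta\nu$ and $\br^\delta\nu'$. The next lemma is classical.

\begin{lemma}\label{lem:abel}
Let $A$ and $B$ be independent and isotropic.
\begin{enumerate}
\item If $A$ has a regular density $F$, then $\nu_A(d\br)=v_N\,\cA F(\br)\,d\br$.
\item The measure $\nu_A$ is admissible.
\item We have $\nu_{AB}=\nu_A*\nu_B$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first claim follows from the Jacobian $dX=\prod_iR_{ii}^{N-i}\,dR\,(dQ)$ of the QR decomposition \cite[Theorem 2.1.13]{Mu}.

For the second claim, the normalization holds by definition. Suppose that $A$ has a regular density. Apply \eqref{eq:flat} with one block of size $2$, in positions $i$ and $i+1$, and all other blocks of size $1$. The matrices $\left(\begin{smallmatrix}r&t\\0&s\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}s&t\\0&r\end{smallmatrix}\right)$ have the same singular values. Integrating over $t$, we find that $\cA F$ is symmetric in $r_i$ and $r_{i+1}$. The symmetry of $\nu_A$ passes to $UgV$ by Lemma \ref{lem:approx}, and then to mixtures.

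For the third claim, write $B=QR$ and $AQ=Q'R'$, so that $AB=Q'R'R$. Then $\br(AB)=\br(AQ)\,\br(B)$. By isotropy, $AQ$ has the law of $A$ and is independent of $B$.
\end{proof}

\subsection{The Classical Ensembles}

For $\lambda>0$, define the \emph{elementary step}
\begin{equation}\label{eq:sigma}
\sigma_\lambda:=c_\lambda\,f_\lambda^{\otimes N},\qquad f_\lambda(ds):=s^{\lambda-1}\mathbf 1_{(0,1)}(s)\,ds,\qquad c_\lambda:=\prod_{p=0}^{N-1}(\lambda+p).
\end{equation}
This measure is admissible. Under $\bs^\delta\sigma_\lambda$, the coordinates are independent and $s_i^2\sim\Beta\bigl(\frac{\lambda+N-i}2,1\bigr)$.

\begin{lemma}\label{lem:classical}
For $\alpha>-1$ and $\ell\ge1$, we have
\begin{equation}\label{eq:factor}
\nu_{H_2}=\sigma_1,\qquad \nu_{H_{\ell+2}}=\nu_{H_\ell}*\sigma_{\ell+1},\qquad \nu_{G_\alpha}=\nu_{G_{\alpha+2}}*\sigma_{\alpha+1},\qquad \nu_{G_0}=\nu_{H_\ell}*\nu_{G_\ell}.
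\end{equation}
Moreover, if $\bs^{(n)}$ has law $\bs^\delta(\sigma_{\alpha+1}*\sigma_{\alpha+3}*\cdots*\sigma_{\alpha+2n-1})$, then $\sqrt{2n}\,\bs^{(n)}\to\br(G_\alpha)$ in distribution as $n\to\infty$.
\end{lemma}

\begin{proof}
By the QR Jacobian, the variables $r_i(G_\alpha)^2$ are independent with laws $\chi^2_{\alpha+N-i+1}$. An $(N+\ell)\times N$ standard Gaussian matrix factors as $WR$, where $W$ is distributed as the first $N$ columns of a Haar orthogonal matrix, and $R$ is upper triangular and independent of $W$. The variables $R_{ii}^2$ are independent with laws $\chi^2_{\ell+N-i+1}$; see \cite[Theorems 2.1.13 and 3.2.14]{Mu}. Taking the first $N$ rows, we see that $H_\ell R$ has the law of $G_0$. This gives the last identity in \eqref{eq:factor}. Comparing joint moments, it also shows that the bounded variables $r_i(H_\ell)^2$ are independent with laws $\Beta\bigl(\frac{N-i+1}2,\frac\ell2\bigr)$.

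The remaining claims follow from the identities in law
\[ \Beta(a,b)\cdot\Beta(a+b,1)=\Beta(a,b+1),\qquad \chi^2_{2a+2}\cdot\Beta(a,1)=\chi^2_{2a} \]
for independent factors, and from the convergence $2n\,\Beta(a,n)\to\chi^2_{2a}$.
\end{proof}

\section{The Law of the Number of Real Eigenvalues}\label{sec:obs}

In this section we express the law of $\fn(A)$ as a linear functional of $\nu_A$ (Theorem \ref{thm:law}). We then rewrite its generating function as a sum over matchings.

\subsection{Real and Complex Pairs}

We work in the exterior algebra on generators $\theta_0,\ldots,\theta_{N-1}$. Let $\langle\omega\rangle$ denote the coefficient of $\theta_0\wedge\cdots\wedge\theta_{N-1}$ in $\omega$. Recall that $2$-forms commute with all forms. Define
\[ \psi(x):=\sum_{p=0}^{N-1}x^p\theta_p=e(x)+o(x),\qquad\quad \Omega(w):=\frac1{\bi}\,\psi(\ol w)\wedge\psi(w), \]
where $e$ and $o$ collect the terms with even and odd $p$ respectively. For $\bx\in\R^k$, let $\Psi(\bx)$ be the wedge product of $\psi(x_1),\ldots,\psi(x_k)$ taken in increasing order of the arguments. It is a continuous symmetric function of $\bx$, equal to $1$ when $k=0$. If $k+2m=N$ and $\im w_j>0$, the Vandermonde determinant gives
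\begin{equation}\label{eq:vandermonde}
\Bigl\langle\Psi(\bx)\wedge\bigwedge_{j=1}^m\Omega(w_j)\Bigr\rangle=|\Delta(\bx)|\prod_{i,j}|w_j-x_i|^2\prod_{j<j'}|w_j-w_{j'}|^2|w_j-\ol w_{j'}|^2\prod_j2\im w_j.
\end{equation}

\begin{definition}
For $\br\in\R_+^k$, let
\[ \cR(\br):=\sum_{\e\in\{\pm1\}^k}\Psi(\e\br). \]
For $r,s\in\R_+$, let $K(r,s):=\cR(r,s)$ and
\[ C(r,s):=4\sum_{\substack{p<q\\ q-p\text{ odd}}}\max(r,s)^p\min(r,s)^q\,\theta_p\wedge\theta_q. \]
\end{definition}

Clearly $\cR(r)=2e(r)$. If $r<s$, the order of $\e_1r$ and $\e_2s$ is determined by $\e_2$. Therefore
\begin{equation}\label{eq:K}
K(r,s)=4\,e(\min(r,s))\wedge o(\max(r,s)).
\end{equation}
In the sum $K+C$, the terms $\theta_p\wedge\theta_q$ with $p<q$ and $p$ odd cancel. This leaves
\begin{equation}\label{eq:K+C}
K(r,s)+C(r,s)=4\sum_{\substack{p<q\\ p\text{ even},\ q\text{ odd}}}(r^ps^q+r^qs^p)\,\theta_p\wedge\theta_q.
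\end{equation}
The form $K$ is built from pairs of real points. The next lemma shows that $C$ is a positive mixture of conjugate pairs.

\begin{lemma}\label{lem:poisson}
Let $r\ne s$, and put $g=\sqrt{rs}$, $h=(r+s)/2$, $c=(r-s)/2$. Then
\[ C(r,s)=\frac2\pi\int_0^\pi\Omega(ge^{\bi\tau})\,\frac{hg\sin\tau}{c^2+g^2\sin^2\tau}\,d\tau. \]
\end{lemma}

\begin{proof}
Define $\rho\in(0,1)$ by $\min(r,s)=g\rho$, so that $\max(r,s)=g/\rho$. We have
\[ \frac{hg\sin\tau}{c^2+g^2\sin^2\tau}=\frac{2\rho(1+\rho^2)\sin\tau}{(1-\rho^2)^2+4\rho^2\sin^2\tau}=2\im\frac{\rho e^{\bi\tau}}{1-\rho^2e^{2\bi\tau}}=2\sum_{n\ge1\text{ odd}}\rho^n\sin n\tau. \]
Also, $\Omega(ge^{\bi\tau})=2\sum_{p<q}g^{p+q}\sin((q-p)\tau)\,\theta_p\wedge\theta_q$. The claim follows from the orthogonality of the sines and the identity $g^{p+q}\rho^{q-p}=(g/\rho)^p(g\rho)^q$.
\end{proof}

\subsection{The Formula}

For a finite set $S$, let $\fM(S)$ be the set of matchings of $S$ with $\lfloor|S|/2\rfloor$ edges. Write $[N]:=\{1,\ldots,N\}$ and $\br_S:=(r_a)_{a\in S}$. For $0\le k\le N$ with $k\equiv N\bmod2$, define
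\begin{equation}\label{eq:Phi}
\Phi_k(\br):=\frac1{2^NN!}\sum_{\substack{S\subset[N]\\|S|=k}}\ \sum_{\fm\in\fM([N]\setminus S)}\Bigl\langle\cR(\br_S)\wedge\bigwedge_{\{a,b\}\in\fm}C(r_a,r_b)\Bigr\rangle,\qquad\br\in\R_+^N.
\end{equation}
The function $\Phi_k$ is continuous, and it is nonnegative by \eqref{eq:vandermonde} and Lemma \ref{lem:poisson}. On each region where the order of the coordinates is fixed, it is a linear combination of the monomials $\br^{\pi\delta}$, where $\pi$ runs over the permutations. In particular, it is homogeneous of degree $\binom N2$, and
\begin{equation}\label{eq:bound}
0\le\Phi_k(\br)\le\mathrm{const}_N\sum_{\pi}\br^{\pi\delta}.
\end{equation}

\begin{theorem}\label{thm:law}
If $A$ is isotropic, then
\[ \P(\fn(A)=k)=\int\Phi_k\,d\nu_A. \]
\end{theorem}

\begin{proof}
First suppose that $A$ has a regular density $F$, and let $N=k+2m$. Consider the $A$-invariant flags whose successive quotients are $k$ lines followed by $m$ planes, such that $A$ has nonreal eigenvalues on each plane. If $A$ has simple spectrum, the number of these flags is $k!\,m!$ when $\fn(A)=k$, and $0$ otherwise. By Lemma \ref{lem:schur} and \eqref{eq:vandermonde},
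\[ k!\,m!\,\P(\fn(A)=k)=\frac{v_N}{2^k(4\pi)^m}\int F^\flat(\bx,Z_1,\ldots,Z_m)\Bigl\langle\Psi(\bx)\wedge\bigwedge_{j=1}^m\frac{\Omega(w_j)}{2\im w_j}\Bigr\rangle\,d\bx\,dZ_1\cdots dZ_m. \]
Here $\bx\in\R^k$, and $Z_j$ ranges over the real $2\times2$ matrices with an eigenvalue $w_j$ in the open upper half plane. The function $F^\flat$ is even in each $x_i$ and regular in each $Z_j$. We sum over the signs of the $x_i$ and apply Lemma \ref{lem:2x2} to each $Z_j$. By Lemma \ref{lem:abel}(1), the result is
\[ k!\,m!\,\P(\fn(A)=k)=\frac1{2^k8^m}\int\Bigl\langle\cR(r_1,\ldots,r_k)\wedge\bigwedge_{j=1}^mC(r_{k+2j-1},r_{k+2j})\Bigr\rangle\,\nu_A(d\br). \]
The sum in \eqref{eq:Phi} has $N!/(k!\,m!\,2^m)$ terms, and they all have the same integral because $\nu_A$ is symmetric. Since $2^N2^m=2^k8^m$, this proves the theorem for regular densities.

Next let $A=UgV$, and take $A_n\to A$ as in Lemma \ref{lem:approx}. The function $\fn$ is locally constant at matrices with simple spectrum, so $\P(\fn(A_n)=k)\to\P(\fn(A)=k)$. Also, $\int\Phi_k\,d\nu_{A_n}=\E[\br(A_n)^{-\delta}\Phi_k(\br(A_n))]$ converges to $\int\Phi_k\,d\nu_A$ by bounded convergence. The general case follows by taking mixtures, since $\Phi_k\ge0$.
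\end{proof}

\begin{example}
For $N=2$, we have $\Phi_2(\br)=\frac12\max(r_1,r_2)$. Hence $\P(\fn(A)=2)=\P(r_1(A)>r_2(A))$ if ties have probability zero. For the Ginibre matrix this equals $\P(\chi^2_2>\chi^2_1)=1/\sqrt2$, in agreement with \cite{Ed}.
\end{example}

\subsection{The Generating Function}

For $\fm\in\fM(S)$, put $\omega_\fm:=1$ if $|S|$ is even. If $|S|$ is odd, put $\omega_\fm:=2e(r_a)$, where $a$ is the unmatched element.

\begin{lemma}\label{lem:matching}
For $S\subset[N]$, we have
\begin{equation}\label{eq:Rmatch}
\cR(\br_S)=\sum_{\fm\in\fM(S)}\omega_\fm\wedge\bigwedge_{\{a,b\}\in\fm}K(r_a,r_b).
\end{equation}
Consequently,
\begin{equation}\label{eq:gen}
\sum_kz^{\lfloor k/2\rfloor}\Phi_k(\br)=\frac1{2^NN!}\sum_{\fm\in\fM([N])}\Bigl\langle\omega_\fm\wedge\bigwedge_{\{a,b\}\in\fm}(zK+C)(r_a,r_b)\Bigr\rangle.
\end{equation}
\end{lemma}

\begin{proof}
Let $x_1\le\cdots\le x_k$. For $\fm\in\fM([k])$, take the wedge product of the forms $\Psi(x_a,x_b)$ over the edges of $\fm$, together with $\psi(x_a)$ for the unmatched index if there is one. The result is $\sgn(\fm)\Psi(\bx)$ for a sign $\sgn(\fm)$. We claim that $\sum_\fm\sgn(\fm)=1$. For even $k$, we group the matchings by the partner $b$ of $1$, and induction gives $\sum_{b=2}^k(-1)^b=1$. For odd $k$, we group them by the unmatched index $a$ and get $\sum_{a=1}^k(-1)^{a-1}=1$.

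Thus these products sum to $\Psi(\bx)$. By symmetry, this remains true for $\bx$ in any order. Taking $\bx=\e\br_S$ and summing over $\e$ proves \eqref{eq:Rmatch}. Expanding the right hand side of \eqref{eq:gen} and applying \eqref{eq:Rmatch} gives the left hand side.
\end{proof}

\section{Probability of a Real Spectrum}\label{sec:real}

By Theorem \ref{thm:law} with $k=N$,
\begin{equation}\label{eq:allreal}
\P(\fn(A)=N)=\frac1{2^NN!}\sum_{\e\in\{\pm1\}^N}\int|\Delta(\e\br)|\,\nu_A(d\br).
\end{equation}
We deduce Theorem \ref{thm:real} from this formula and a mean value property.

\begin{lemma}\label{lem:mean}
If $\nu$ is admissible, then $\int\Delta(\bx\bs)\,\nu(d\bs)=\Delta(\bx)$ for every $\bx\in\R^N$.
\end{lemma}

\begin{proof}
The polynomial $\Delta(\bx)$ is a linear combination of the monomials $\bx^{\pi\delta}$. Since $\nu$ is admissible, $\int\bs^{\pi\delta}\,d\nu=1$ for every permutation $\pi$.
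\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:real}]
For $\bx\in\R^N$, let
\[ \gamma(\bx):=\int|\Delta(\bx\bs)|\,\nu_B(d\bs)-|\Delta(\bx)|. \]
By Lemma \ref{lem:mean} we have $\gamma\ge0$, and $\gamma$ is continuous by dominated convergence. By \eqref{eq:allreal} and Lemma \ref{lem:abel}(3),
\[ \P(\fn(AB)=N)-\P(\fn(A)=N)=\frac1{2^NN!}\sum_\e\int\gamma(\e\br)\,\nu_A(d\br)\ \ge\ 0. \]

If $B=tQ$ almost surely, with $t>0$ and $Q$ orthogonal, then $\fn(AB)=\fn(AQ)$ has the law of $\fn(A)$. Suppose that $B$ is not of this form. To prove strict inequality, it suffices to find $\br$ in the support of $\nu_A$ with $\Delta(\br)=0$, and then $\bs$ in the support of $\nu_B$ with $\Delta(\br\bs)\ne0$. Indeed, $\gamma$ is then positive in a neighborhood of $\br$. We use that the support of an isotropic law is invariant under multiplication by $\Or(N)$ on either side, and that $\br(\cdot)$ is continuous.

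Take $X$ in the support of the law of $A$, and multiply it on the right by rotations of the first two coordinates. Let $d\ge d'$ be the singular values of the matrix formed by the first two columns of $X$. Along this family $r_1r_2=dd'$ is constant, while $r_1$ takes every value in $[d',d]$. Hence some member of the family has $r_1=r_2$. This provides $\br$.

The support of the law of $B$ contains a diagonal matrix $Y=\diag(d_1,\ldots,d_N)$ with positive entries which are not all equal. The function $\bs(V):=\br(YV)$ is real analytic on the connected group $\mathrm{SO}(N)$. At signed permutation matrices, it takes every rearrangement of $(d_1,\ldots,d_N)$ as a value. Therefore $s_i(V)/s_j(V)$ is nonconstant whenever $i\ne j$. So no factor $r_js_j(V)-r_is_i(V)$ of $\Delta(\br\bs(V))$ vanishes identically, and by analyticity neither does their product. This provides $\bs$.
\end{proof}

\section{Stochastic Ordering}\label{sec:order}

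In this section we prove Theorems \ref{thm:order} and \ref{thm:compare}. We first reduce them to a pointwise inequality for the elementary step \eqref{eq:sigma}. For $1\le j\le\lfloor N/2\rfloor$, let
\[ \Theta_j:=\sum_{k:\,\lfloor k/2\rfloor\ge j}\Phi_k. \]

\begin{definition}
An admissible measure $\nu$ is \emph{increasing} if
\[ \int\Theta_j(\br\bs)\,\nu(d\bs)\ \ge\ \Theta_j(\br)\qquad\text{for all }\br\in\R_+^N\text{ and }1\le j\le\lfloor N/2\rfloor. \]
It is \emph{strictly increasing} if all of these inequalities are strict.
\end{definition}

\begin{proposition}\label{prop:step}
For every $\lambda>0$, the measure $\sigma_\lambda$ is strictly increasing.
\end{proposition}

\begin{proof}[Proof of Theorems \ref{thm:order} and \ref{thm:compare}]
The class of increasing measures has the following three properties.
\begin{enumerate}
\item A convolution of increasing measures is increasing. It is strictly increasing if one of the factors is. This follows from Tonelli's theorem.
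\item The admissible measure supported at a point $(t,\ldots,t)$ is increasing, since $\Theta_j$ is homogeneous of degree $\binom N2$.
\item If $\nu_n$ is increasing, $\nu$ is admissible, and $\bs^\delta\nu_n\to\bs^\delta\nu$ weakly, then $\nu$ is increasing. To see this, put $M(\bs):=\frac1{N!}\sum_\pi\bs^{\pi\delta}$. Symmetrizing, we get $M\nu_n\to M\nu$ weakly. For fixed $\br$, the function $\Theta_j(\br\bs)/M(\bs)$ is continuous in $\bs$, and it is bounded by \eqref{eq:bound}.
\end{enumerate}
By Proposition \ref{prop:step} and the limit in Lemma \ref{lem:classical}, $\nu_{G_\alpha}$ is increasing for every $\alpha>-1$. By \eqref{eq:factor}, it is strictly increasing, and so is $\nu_{H_\ell}$ for even $\ell$.

Now suppose that $X$ and $Y$ are isotropic and $\nu_Y=\nu_X*\nu$, where $\nu$ is strictly increasing. By Theorem \ref{thm:law},
\[ \P\bigl(\lfloor\fn(Y)/2\rfloor\ge j\bigr)=\iint\Theta_j(\br\bs)\,\nu(d\bs)\,\nu_X(d\br)>\int\Theta_j\,d\nu_X=\P\bigl(\lfloor\fn(X)/2\rfloor\ge j\bigr), \]
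that is, $\fn(X)\prec\fn(Y)$. Together with Lemma \ref{lem:abel}(3) and \eqref{eq:factor}, this proves Theorem \ref{thm:compare}, and Theorem \ref{thm:order} for $B=G_\alpha$ and $B=H_\ell$.

For the inverses, note that $A^{-1}$ is isotropic and that $\fn$ is invariant under inversion and conjugation. Hence
\[ \fn(A)=\fn(A^{-1})\prec\fn(A^{-1}B)=\fn(AB^{-1}). \qedhere \]
\end{proof}

It remains to prove Proposition \ref{prop:step}. We fix $\lambda>0$ and write $f=f_\lambda$.

\subsection{Effect of a Step on One Pair}

Let $\sL$ be the automorphism of the exterior algebra defined by $\sL\theta_p=\theta_p/(\lambda+p)$. Then $\langle\omega\rangle=c_\lambda\langle\sL\omega\rangle$ for every $\omega$. For $x,y\in\R$, put
\[ \varphi(x):=\sL\psi(x)=\int\psi(xs)\,f(ds),\qquad\quad\cE(y):=\sgn(y)\,\varphi(y)\wedge\psi(y). \]
For $r,r'\in\R_+$, define the averaged forms
\[ \ol K(r,r'):=\iint K(rs,r's')\,f(ds)f(ds'),\qquad\ol C(r,r'):=\iint C(rs,r's')\,f(ds)f(ds'). \]

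\begin{lemma}\label{lem:D}
We have
\[ \ol K=\sL K+D,\qquad\quad\sL C=\ol C+D, \]
where
\begin{equation}\label{eq:D}
D(r,r'):=\frac2{(rr')^\lambda}\int_{|y|<\min(r,r')}\cE(y)\,|y|^{2\lambda-1}\,dy.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:K+C}, averaging multiplies the coefficient of $\theta_p\wedge\theta_q$ in $K+C$ by $(\lambda+p)^{-1}(\lambda+q)^{-1}$. Thus $\ol K+\ol C=\sL K+\sL C$, and it suffices to prove the first identity.

By symmetry, assume $r\le r'$. Substitute $u=rs$ and $v=r's'$. By \eqref{eq:K},
\begin{align*}
\ol K(r,r')&=\frac4{(rr')^\lambda}\int_0^r\!\!\int_0^{r'}e(\min(u,v))\wedge o(\max(u,v))\,(uv)^{\lambda-1}\,dv\,du,\\
\sL K(r,r')&=\frac4{(rr')^\lambda}\int_0^r\!\!\int_0^{r'}e(u)\wedge o(v)\,(uv)^{\lambda-1}\,dv\,du.
\end{align*}
The integrands agree unless $v<u$. In that case their difference is $(e(v)\wedge o(u)+o(v)\wedge e(u))(uv)^{\lambda-1}$. We have $\int_0^ue(v)v^{\lambda-1}\,dv=u^\lambda\sL e(u)$, and likewise for $o$. Hence
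\[ \ol K(r,r')-\sL K(r,r')=\frac4{(rr')^\lambda}\int_0^r\bigl((\sL e(u))\wedge o(u)+(\sL o(u))\wedge e(u)\bigr)\,u^{2\lambda-1}\,du. \]
The form in parentheses equals $\frac12(\cE(u)+\cE(-u))$, which gives \eqref{eq:D}.
\end{proof}

\subsection{Positivity}

The next lemma shows that the positivity in \eqref{eq:vandermonde} survives when $\sL$ is applied to the real points alone, and when factors $\cE(y)$ are inserted.

\begin{lemma}\label{lem:positive}
Let $k+2l+2m=N$. Let $x_1\le\cdots\le x_k$ and $y_1,\ldots,y_l$ be nonzero real numbers, and let $w_1,\ldots,w_m$ lie in the open upper half plane. Then
\[ \Bigl\langle\varphi(x_1)\wedge\cdots\wedge\varphi(x_k)\wedge\bigwedge_{i=1}^l\cE(y_i)\wedge\bigwedge_{j=1}^m\Omega(w_j)\Bigr\rangle\ \ge\ 0. \]
The inequality is strict if all $k+l+m$ points are distinct.
\end{lemma}

\begin{proof}
By continuity, we may assume that the points are distinct. Let $z_1<\cdots<z_{k+l}$ list the $x_i$ and the $y_i$ together. Each $\cE(y_i)$ is a $2$-form, so we can move it to its place in this order without changing the sign. In the reordered product, the point $z=z_a$ contributes
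\[ \varphi(z)\ \text{ if $z$ is some $x_i$},\qquad\varphi(z)\wedge\psi(z)\ \text{ if $z=y_i>0$},\qquad\psi(z)\wedge\varphi(z)\ \text{ if $z=y_i<0$}. \]

Let $z_a'$ be the neighbor of $z_a$ in $\{0,z_1,\ldots,z_{k+l}\}$ in the direction of $0$, and let $I_a$ be the open interval between $z_a'$ and $z_a$. The intervals $I_1,\ldots,I_{k+l}$ are disjoint and arranged from left to right. For any real $z$, the form $|z|^\lambda\varphi(z)$ is the integral of $\psi(t)|t|^{\lambda-1}$ over the interval between $0$ and $z$. Therefore
\[ |z_a|^\lambda\varphi(z_a)-|z_a'|^\lambda\varphi(z_a')=\int_{I_a}\psi(t)\,|t|^{\lambda-1}\,dt. \]
Replacing every $|z_a|^\lambda\varphi(z_a)$ by this difference is a unitriangular change of the factors when they are ordered by $|z_a|$. It does not alter the wedge product.

Thus, up to the positive factor $\prod_a|z_a|^{-\lambda}$, our quantity is obtained by replacing each $\varphi(z_a)$ with $\psi(t_a)$ and integrating over $t_a\in I_a$ against $\prod_a|t_a|^{\lambda-1}dt_a$. The point $z_a$ is the right endpoint of $I_a$ if $z_a>0$, and the left endpoint if $z_a<0$. Hence the $k+2l$ real arguments of $\psi$ in the integrand appear in strictly increasing order. The integrand is then strictly positive by \eqref{eq:vandermonde}.
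\end{proof}

\subsection{Proof of Proposition \ref{prop:step}}

Fix $\br\in\R_+^N$. In each term of \eqref{eq:gen}, distinct factors depend on disjoint sets of coordinates. Since $\sigma_\lambda=c_\lambda f^{\otimes N}$, we may average the factors separately. The average of $\omega_\fm$ is $\sL\omega_\fm$. By Lemma \ref{lem:D},
\begin{equation}\label{eq:after}
\sum_kz^{\lfloor k/2\rfloor}\int\Phi_k(\br\bs)\,\sigma_\lambda(d\bs)=\frac{c_\lambda}{2^NN!}\sum_{\fm\in\fM([N])}\Bigl\langle(\sL\omega_\fm)\wedge\bigwedge_{\{a,b\}\in\fm}(z\,\sL K+zD+\ol C)(r_a,r_b)\Bigr\rangle.
\end{equation}
On the other hand, we can apply $\langle\omega\rangle=c_\lambda\langle\sL\omega\rangle$ to \eqref{eq:gen} and use Lemma \ref{lem:D} again. This gives
\begin{equation}\label{eq:before}
\sum_kz^{\lfloor k/2\rfloor}\Phi_k(\br)=\frac{c_\lambda}{2^NN!}\sum_{\fm\in\fM([N])}\Bigl\langle(\sL\omega_\fm)\wedge\bigwedge_{\{a,b\}\in\fm}(z\,\sL K+D+\ol C)(r_a,r_b)\Bigr\rangle.
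\end{equation}
The two expressions differ only in the power of $z$ attached to $D$.

We expand both by assigning one of $\sL K$, $D$, $\ol C$ to each edge. Let $q_{i,l}$ be the sum of the terms with $i$ edges of type $\sL K$ and $l$ edges of type $D$, including the prefactor and omitting $z$. Then \eqref{eq:after} and \eqref{eq:before} are equal to
\[ \sum_{i,l}q_{i,l}\,z^{i+l}\qquad\text{and}\qquad\sum_{i,l}q_{i,l}\,z^i \]
respectively. Summing the coefficients of $z^j,z^{j+1},\ldots$, we obtain
\begin{equation}\label{eq:difference}
\int\Theta_j(\br\bs)\,\sigma_\lambda(d\bs)-\Theta_j(\br)=\sum_{i<j\le i+l}q_{i,l}.
\end{equation}

We claim that $q_{i,l}\ge0$. Fix the set $\fm_D$ of edges of type $D$ and the set $\fm_C$ of edges of type $\ol C$. Let $S$ be the set of indices which they do not cover. By \eqref{eq:Rmatch}, the sum over the remaining edges equals the prefactor times
\begin{equation}\label{eq:term}
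\Bigl\langle\bigl(\sL\cR(\br_S)\bigr)\wedge\bigwedge_{\{a,b\}\in\fm_D}D(r_a,r_b)\wedge\bigwedge_{\{a,b\}\in\fm_C}\ol C(r_a,r_b)\Bigr\rangle.
\end{equation}
The form $\sL\cR(\br_S)$ is a sum of products $\varphi(x_1)\wedge\cdots\wedge\varphi(x_{|S|})$ with nonzero $x_1\le\cdots\le x_{|S|}$. By \eqref{eq:D}, each factor $D$ is the integral of $\cE(y)$ against a nonzero positive measure without atoms. By Lemma \ref{lem:poisson}, each factor $\ol C$ is the integral of $\Omega(w)$ against a nonzero positive measure without atoms on a bounded part of the upper half plane. This last integral converges absolutely, since each coefficient of $\Omega(w)$ is bounded there by a constant times the coefficient $2\im w$ of $\theta_0\wedge\theta_1$. By Lemma \ref{lem:positive}, the quantity \eqref{eq:term} is nonnegative. This proves the claim.

If $i=0$, then $|S|\le1$, and the points in Lemma \ref{lem:positive} are distinct almost everywhere. Thus $q_{0,j}>0$ for $1\le j\le\lfloor N/2\rfloor$. Since $q_{0,j}$ appears on the right hand side of \eqref{eq:difference}, the proposition follows. \qed

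\appendix

\section{Changes of Variables}\label{sec:app}

We first recall the Jacobian of the block Schur decomposition; compare \cite{Ed}. Fix a composition $N=n_1+\cdots+n_p$. Let $\Res(Z,Z')$ denote the product of all differences between an eigenvalue of $Z$ and an eigenvalue of $Z'$.

\begin{lemma}\label{lem:schur}
For each $i$, let $\mathcal Z_i$ be a conjugation invariant Borel set of real $n_i\times n_i$ matrices. Let $\kappa(X)$ be the number of $X$-invariant flags $0=W_0\subset\cdots\subset W_p=\R^N$ such that, for every $i$, the quotient $W_i/W_{i-1}$ has dimension $n_i$ and $X$ acts on it by an element of $\mathcal Z_i$. If $F$ is regular, then
\[ \int\kappa(X)F(X)\,dX=\frac{v_N}{v_{n_1}\cdots v_{n_p}}\int_{\mathcal Z_1\times\cdots\times\mathcal Z_p}F^\flat(Z_1,\ldots,Z_p)\prod_{i<j}|\Res(Z_i,Z_j)|\,dZ_1\cdots dZ_p. \]
\end{lemma}

\begin{proof}
A matrix $X$ with an invariant flag of these dimensions can be written as $X=QYQ^{\mathsf T}$. Here $Q\in\Or(N)$ carries the standard flag to the given one, and $Y$ is block upper triangular with diagonal blocks $Z_i$. The matrix $Q$ is unique modulo $\Or(n_1)\times\cdots\times\Or(n_p)$. With $d\Xi:=Q^{\mathsf T}dQ$, we have
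\[ Q^{\mathsf T}(dX)Q=dY+(d\Xi)Y-Y(d\Xi). \]
For $i>j$, the $(i,j)$ block of the right hand side is $(d\Xi_{ij})Z_j-Z_i(d\Xi_{ij})$ plus terms involving blocks of $d\Xi$ farther below the diagonal. The linear map $W\mapsto WZ_j-Z_iW$ has determinant $\pm\Res(Z_i,Z_j)$. So the Jacobian with respect to $dY\prod_{i>j}d\Xi_{ij}$ is $\prod_{i<j}|\Res(Z_i,Z_j)|$. The flag manifold has volume $v_N/(v_{n_1}\cdots v_{n_p})$ with respect to $\prod_{i>j}d\Xi_{ij}$. The lemma now follows from the area formula and $F(X)=F(Y)$.
\end{proof}

The second lemma converts an integral over $2\times2$ matrices with nonreal spectrum into an integral over triangular matrices.

\begin{lemma}\label{lem:2x2}
Let $F$ be a regular function on $\GL_2(\R)$. Then
\[ \frac1{4\pi}\int F(Z)\,\frac{\Omega(w)}{2\im w}\,dZ=\frac18\int_{\R_+^2}\cA F(r,s)\,C(r,s)\,dr\,ds, \]
where $Z$ ranges over the real $2\times2$ matrices with an eigenvalue $w$ in the open upper half plane.
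\end{lemma}

\begin{proof}
On the support of $F$, every coefficient of $\Omega(w)$ is bounded by a constant times $\im w$. So Tonelli's theorem for the coefficient of $\theta_0\wedge\theta_1$ justifies the interchanges of integrals below. Write
\[ Z=\begin{pmatrix}x+c&d-b\\d+b&x-c\end{pmatrix},\qquad u:=c^2+d^2,\qquad dZ=4\,dx\,db\,dc\,dd. \]
Then $\det Z=x^2+b^2-u$ and $\tr Z^{\mathsf T}Z=2\det Z+4u$. Since $F$ depends only on the singular values, we can write $F(Z)=\widehat F(\det Z,u)$. The matrix $\left(\begin{smallmatrix}r&t\\0&s\end{smallmatrix}\right)$ has $c=(r-s)/2$ and $u=c^2+t^2/4$. Hence
\begin{equation}\label{eq:abel2}
\cA F(r,s)=2\int_{c^2}^\infty\frac{\widehat F(rs,u)}{\sqrt{u-c^2}}\,du.
\end{equation}

The eigenvalues of $Z$ are nonreal exactly when $b^2>u$. In that case $w=x+\bi y$ with $y=\sqrt{b^2-u}$, and $\det Z=|w|^2$. Integrating out the angle of $(c,d)$ replaces $dc\,dd$ by $\pi\,du$. Summing over the sign of $b$ replaces $db$ by $2y\,dy/\sqrt{y^2+u}$. Thus the left hand side of the lemma equals
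\begin{equation}\label{eq:lhs}
\int_{y>0}\Omega(w)\int_0^\infty\frac{\widehat F(|w|^2,u)}{\sqrt{y^2+u}}\,du\,dx\,dy.
\end{equation}
We insert the elementary identity
\[ \frac1{\sqrt{y^2+u}}=\frac1\pi\int_{-\sqrt u}^{\sqrt u}\frac y{y^2+c^2}\,\frac{dc}{\sqrt{u-c^2}} \]
and write $w=ge^{\bi\tau}$. Define $r,s>0$ by $rs=g^2$ and $r-s=2c$. By \eqref{eq:abel2}, the expression \eqref{eq:lhs} becomes
\[ \frac1{2\pi}\int_0^\infty\!\!\int_\R\cA F(r,s)\int_0^\pi\Omega(ge^{\bi\tau})\,\frac{g\sin\tau}{c^2+g^2\sin^2\tau}\,d\tau\,dc\;g\,dg. \]
With $h=(r+s)/2=\sqrt{g^2+c^2}$, we have $g\,dg\,dc=h\,dh\,dc=\frac h2\,dr\,ds$. By Lemma \ref{lem:poisson}, the last display equals
\[ \frac1{2\pi}\cdot\frac12\cdot\frac\pi2\int_{\R_+^2}\cA F(r,s)\,C(r,s)\,dr\,ds, \]
as required.
\end{proof}

\end{document}
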